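\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Es}{Es}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{From random partitions to factors of i.i.d.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Attach independent labels to the infinite components of a random partition. We determine when the resulting field is a factor of i.i.d.\ for Hammond--Sheffield urns, for transitive voter models, and for wired uniform spanning forests of Cayley graphs. In each family it is one unless the partition has a single component. Among these models, the property was known for the nearest-neighbour voter model on $\Z^d$, by a theorem of Sly and Zhang.
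\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study random fields whose dependence comes from a random partition into infinite components, and we ask whether they can be generated from independent noise by a rule that respects their symmetries. The question is due to Steif and Tykesson \cite{ST}. Our method comes from the analysis by Durieu and Wang \cite{DW} of the model of Hammond and Sheffield \cite{HS}. We begin with the definitions and the known cases.

Let a group $\Gamma$ act transitively on a countably infinite set $V$, and take a random partition of $V$ with $\Gamma$-invariant law. Write $v\sim w$ if $v$ and $w$ lie in the same component. Given the partition, let the components receive independent labels, uniform on $[0,1]$, and let $X_v$ be the label of the component of $v$. This is the identical assignment rule of \cite{DW}, and we call $X$ the \emph{label field}. Applying a fixed function to each $X_v$ gives spins with any prescribed marginal law. These spin fields are the generalized divide and color models of \cite{ST}.

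A random field is a \emph{factor of i.i.d.} if it has the law of $\Phi(U)$, where $(U_v)_{v\in V}$ are i.i.d., $\Phi$ is measurable, and $\Phi(gU)=g\Phi(U)$ almost surely for each $g\in\Gamma$. If $X$ has this property, then so do all the spin fields. When $V=\Gamma$ is amenable, every nontrivial factor of i.i.d.\ is isomorphic to a Bernoulli shift \cite{OW}.

If the partition is a factor of i.i.d.\ with finite components, then $X$ is also one, since each component can elect a vertex to hold its label. With infinite components this can fail. If there is a single component, then $X$ is not ergodic, whereas every factor of i.i.d.\ is. The partition of $\Z^2$ into horizontal lines has infinitely many components, but its label field is not mixing, so it is not a factor of i.i.d.\ either.

Steif and Tykesson asked whether the stationary voter model on $\Z^d$, $d\ge3$, is Bernoulli, and more broadly for natural partitions with infinite components whose colorings are Bernoulli. Sly and Zhang \cite{SZ} proved that the nearest-neighbour voter model is such an example. They recolor the coalescing walks at dyadic times, and use random walk estimates on $\Z^d$ to show that each vertex changes color finitely often. Another example is the free Ising model on a regular tree, which colors percolation clusters. It was shown to be a factor of i.i.d.\ in part of the nonuniqueness regime in \cite{NSZ}, and up to the sharp threshold in the preprint \cite{OAI}.

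To the best of our knowledge, the problem has remained open for voter models on other graphs or with general kernels, for the Hammond--Sheffield urn, and for uniform spanning forests, even on $\Z^d$. We settle it for these three families.
\medskip

\noindent (i) In Section \ref{sec:HS} we treat forests in which the vertices choose their parents independently. No symmetry is assumed. We show that the labels are a function of a natural i.i.d.\ noise exactly when two independent ancestral lines meet finitely often. This covers the urn of \cite{HS} and the random fields of \cite{BDW}.
\medskip

\noindent (ii) In Section \ref{sec:voter} we treat all transitive voter models. The kernel may be asymmetric and of infinite range, and the group need not be amenable or unimodular.
\medskip

\noindent (iii) In Section \ref{sec:USF} we treat the wired uniform spanning forest of every Cayley graph. In particular, independent signs on the trees of the uniform spanning forest of $\Z^d$ form a Bernoulli field if and only if $d\ge5$.
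\medskip

Corollary \ref{cor:HS} and Theorems \ref{thm:voter} and \ref{thm:USF} all take the form
\[
X\text{ is a factor of i.i.d.}\quad\Longleftrightarrow\quad \PP(v\not\sim w)>0\text{ for some }v,w\in V.
\]

The proofs use two ideas from \cite{DW}. First, in the Hammond--Sheffield model a spin minus the weighted average of its possible parents is a martingale difference, and the remote past contributes nothing to the spin. This representation goes back to \cite{HS,BDW}. Second, a more complicated partition can be handled by conditioning on part of it, so that a Hammond--Sheffield model remains, and by \emph{decoupling}: one compares the field with a copy that shares part of the randomness and is otherwise independent.

In \cite{DW} these ideas lead to central limit theorems. Here we write the spins as a solution of
\[
\xi_v=\ind\Big\{U_v\le\sum_wp(v,w)\xi_w\Big\}
\]
and decouple over the noise $U$. Discrepancies of opposite signs between two solutions cancel in the sum. Lemma \ref{lem:key} turns this into an inequality that forces the solutions to agree. The voter model reduces to this setting once its clocks are given. The spanning forest takes more work, because its parents are dependent and it has no time direction. We reveal all of it except a sparse hierarchy of two-way switches, designed to be exactly independent given what has been revealed.

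\begin{Rem}
Several other ingredients are classical. The noise is a conditional quantile transform, as in Rosenblatt \cite{Ros}. Deducing measurability from the agreement of two conditionally independent solutions is the argument of Yamada and Watanabe \cite{YW}; see also \cite{AB}. Cancellation of opposite discrepancies underlies Liggett's coupling of exclusion processes \cite[Chapter VIII]{Lig}. Our use of cut times follows Lawler \cite{Law}, and edge updates along a ray of the forest appear in \cite{HN}. The new steps are Lemma \ref{lem:key} and the construction of the switches.
\end{Rem}

\begin{Rem}
The trees of the wired uniform spanning forest of a Cayley graph are indistinguishable \cite{HN}, so no equivariant function of the forest can label them. Our factor produces the forest and its labels together. We do not claim that any of our factors is finitary.
\end{Rem}

\section{Hammond--Sheffield model}\label{sec:HS}

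\subsection{Model and main result}
Let $V$ be countable, let $p$ be a Markov kernel on $V$, and write $Pf(v)=\sum_wp(v,w)f(w)$. We assume that there is a function $\tau:V\to\R$ such that
\begin{equation}\label{eq:time}
\begin{gathered}
\tau(w)<\tau(v)\text{ whenever }p(v,w)>0,\\
\tau\to-\infty\text{ a.s.\ along the $p$-chain from any vertex.}
\end{gathered}
\end{equation}
Each $v$ independently chooses a parent $\pi(v)$ with law $p(v,\cdot)$. Its \emph{ancestral line} is $A_v=\{v,\pi(v),\pi^2(v),\dots\}$. Declare $v\sim w$ if $A_v\cap A_w\ne\emptyset$, and let $X$ be the label field. If $\tilde A$ denotes the lines of an independent copy of $\pi$, then
\begin{equation}\label{eq:meet}
\PP(v\sim w)=\PP(A_v\cap\tilde A_w\ne\emptyset),
\end{equation}
because, once $A_v$ is revealed, $A_w$ uses fresh parents until it hits $A_v$.

We now define the noise. Let $R_v,\eta_v$, $v\in V$, be i.i.d.\ uniform on $(0,1)$ and independent of $(\pi,X)$. Write $w\prec w'$ if $(X_w,\eta_w)$ precedes $(X_{w'},\eta_{w'})$ lexicographically, and set
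\begin{equation}\label{eq:U}
U_v=\sum_{w\prec\pi(v)}p(v,w)+R_v\,p(v,\pi(v)).
\end{equation}
Thus the possible parents $w$ of $v$ occupy disjoint subintervals of $[0,1]$ of lengths $p(v,w)$, arranged by label, and $U_v$ is uniform in the interval of $\pi(v)$.

\begin{Thm}\label{thm:HS}
Assume \eqref{eq:time}. The variables $U_v,\eta_v$, $v\in V$, are i.i.d.\ uniform. The pair $(\pi,X)$ is almost surely a measurable function of $(U,\eta)$ if and only if
\begin{equation}\label{eq:FI}
|A_v\cap\tilde A_v|<\infty\quad\text{almost surely, for every }v\in V.
\end{equation}
In that case $X_v$ is a function of $(U_w)_{\tau(w)\le\tau(v)}$.
\end{Thm}

\begin{Cor}\label{cor:HS}
Let $\mu$ be a probability measure on $\{j\in\Z^d:j_1+\dots+j_d>0\}$ whose support generates $\Z^d$. Take $p(v,w)=\mu(v-w)$ and $q_j=\PP(0\in A_j)$. If $\sum_jq_j^2<\infty$, then $(\pi,X)$ is a factor of i.i.d. Otherwise there is almost surely a single component.
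\end{Cor}

For $d=1$ the sum is finite when the tail of $\mu$ is regularly varying with index $-\alpha\in(-1/2,0)$ \cite{HS}. So the increments of the Hammond--Sheffield walk, which scales to fractional Brownian motion, are isomorphic to a Bernoulli shift.

\subsection{Representation via independent noise}
Call $B\subset V$ \emph{initial} if $\tau(w)\le\tau(u)$ for all $w\in B$ and $u\notin B$. Examples are $\emptyset$, $\{\tau\le t\}$ and
\[
B_v=\{w\ne v:\tau(w)\le\tau(v)\}.
\]
Let $\cF_B$ be generated by $\eta$ and $(\pi(w),X_w,R_w)_{w\in B}$.

\begin{Lem}\label{lem:noise}
Let $B$ be initial. Then $(U_w)_{w\in B}$ is $\cF_B$-measurable, and $(\pi(u),R_u)_{u\notin B}$ is independent of $\cF_B$. Moreover, $(U_u)_{u\notin B}$ are i.i.d.\ uniform and independent of $\cF_B$.
\end{Lem}

\begin{proof}
The set $B$ contains all possible parents of its elements, which gives the first claim. It also follows that the partition of $B$, and hence the conditional law of $X|_B$ given $\pi$, depends only on $\pi|_B$. This gives the second claim.

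The intervals used to define $U_u$ are $\cF_{B_u}$-measurable and have total length one. By the second claim, given $\cF_{B_u}$ each is selected with probability equal to its length. So $U_u$ is uniform and independent of $\cF_{B_u}$. If $u_1,\dots,u_n\notin B$ are distinct and $\tau(u_n)$ is the largest of their times, then $B\cup\{u_1,\dots,u_{n-1}\}\subset B_{u_n}$. The last claim follows by induction on $n$.
\end{proof}

Fix $\theta\in(0,1)$ and put $\xi_v=\ind\{X_v\le\theta\}$. Since $X_v=X_{\pi(v)}$, definition \eqref{eq:U} gives
\begin{equation}\label{eq:rec}
\xi_v=\ind\{U_v\le P\xi(v)\}.
\end{equation}
Let $H_tf(v)$ be the expectation of $f$ at the first vertex with $\tau\le t$ of a $p$-chain from $v$. By Lemma \ref{lem:noise}, $H_t\xi(v)$ is the conditional expectation of $\xi_v$ given $(X_w)_{\tau(w)\le t}$. The covariance of $\xi_y$ and $\xi_z$ is $\theta(1-\theta)\PP(y\sim z)$, so \eqref{eq:meet} yields
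\begin{equation}\label{eq:var}
\Var(H_t\xi(v))=\theta(1-\theta)r_t(v),\qquad
r_t(v)=\PP\big(A_v\cap\tilde A_v\cap\{\tau\le t\}\ne\emptyset\big).
\end{equation}
Condition \eqref{eq:FI} says exactly that $r_t(v)\to0$ as $t\to-\infty$, for every $v$.

\subsection{A decoupling inequality}
Let $\xi'$ be a conditionally independent copy of $\xi$ given $U$. It also satisfies \eqref{eq:rec}. Set
\[
a_v=\xi_v(1-\xi'_v),\qquad b_v=\xi'_v(1-\xi_v),\qquad e(v)=\E a_v=\E b_v.
\]

\begin{Lem}\label{lem:key}
For each $v$, the quantity $H_te(v)$ is nondecreasing as $t$ decreases, and
\begin{equation}\label{eq:key}
(H_te(v))^2\le2\big(H_te(v)-e(v)\big)+r_t(v).
\end{equation}
\end{Lem}

\begin{proof}
By Lemma \ref{lem:noise}, the conditional law of $\xi|_{B_y}$ given $U$ depends only on $U|_{B_y}$. The same then holds for the pair $(\xi,\xi')|_{B_y}$, so this pair is independent of $U_y$. Put $m_y=\min(Pa(y),Pb(y))$ and $\kappa(y)=\E m_y$. Since $\xi-\xi'=a-b$, equation \eqref{eq:rec} gives
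\begin{equation}\label{eq:drift}
\E\big(a_y\bigm|(\xi,\xi')|_{B_y}\big)=(Pa(y)-Pb(y))^+=Pa(y)-m_y,
\end{equation}
and likewise with $a$ and $b$ exchanged. In particular $Pe-e=\kappa\ge0$. By optional stopping,
\begin{equation}\label{eq:loss}
H_te(v)-e(v)=\E\sum_{y\in A_v,\ \tau(y)>t}\kappa(y),
\end{equation}
which proves the monotonicity.

Let $\psi(y,z)=\E(a_yb_z)$. If $y\ne z$ and $\tau(y)\ge\tau(z)$, then $z\in B_y$, and \eqref{eq:drift} gives
\[
\sum_{y'}p(y,y')\psi(y',z)\le\psi(y,z)+\kappa(y).
\]
The symmetric bound holds if $y\ne z$ and $\tau(z)\ge\tau(y)$. On the diagonal we have $\psi(y,y)=0$, and, since $Pa$ and $Pb$ take values in $[0,1]$,
\[
\sum_{y',z'}p(y,y')p(y,z')\psi(y',z')=\E\big(Pa(y)Pb(y)\big)\le\kappa(y).
\]

Now run two independent $p$-chains from $v$ on the following schedule. When they are apart, move the one with larger $\tau$, or the first one in case of a tie. When they are together, move both. Stop when both have $\tau\le t$, which takes finitely many steps by \eqref{eq:time}. By the bounds above, $\psi$ at the current pair, minus the sum of $\kappa$ over the vertices that each chain has left, is a supermartingale started at $0$. As $\psi$ is bounded, optional stopping and \eqref{eq:loss} give
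\[
\E\big(H_ta(v)\,H_tb(v)\big)\le2\big(H_te(v)-e(v)\big).
\]
The left-hand side equals
\[
\E\Big(\frac{H_ta(v)+H_tb(v)}2\Big)^2-\E\Big(\frac{H_t\xi(v)-H_t\xi'(v)}2\Big)^2,
\]
which is at least $(H_te(v))^2-\Var(H_t\xi(v))$. We conclude by \eqref{eq:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:HS}}
The first assertion is Lemma \ref{lem:noise} with $B=\emptyset$.

\begin{proof}[Proof of sufficiency]
Let $\bar e=\lim_{t\to-\infty}H_te$. Under \eqref{eq:FI}, Lemma \ref{lem:key} gives $\bar e^2\le2(\bar e-e)$ on $V$. Since $H_tH_{t'}=H_{t'}$ for $t'\le t$, bounded convergence gives $H_t\bar e=\bar e$. By Jensen's inequality,
\[
\bar e^2=(H_t\bar e)^2\le H_t(\bar e^2)\le2(\bar e-H_te)\longrightarrow0\qquad(t\to-\infty).
\]
Hence $e\le\bar e=0$, and $\xi=\xi'$ almost surely. Two conditionally independent copies agree only if their conditional law is a point mass, so $\xi$ is a function of $U$. Using all rational $\theta$, we see that $X$ is a function of $U$. The parent $\pi(v)$ is the vertex whose interval contains $U_v$, so it is a function of $(X,\eta,U_v)$. Finally, for initial $B$ the conditional law of $X|_B$ given $U$ depends only on $U|_B$. Thus $X|_B$ is a function of $U|_B$.
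\end{proof}

\begin{proof}[Proof of necessity]
Suppose that $X$ is a function of $(U,\eta)$, and let $B=\{\tau\le t\}$. By Lemma \ref{lem:noise}, $X|_B$ is a function of $(U|_B,\eta)$. Therefore
\[
\Var(H_t\xi(v))\le\Var\big(\E(\xi_v\mid U|_B,\eta)\big).
\]
By Kolmogorov's zero-one law, applied given $\eta$, the conditional expectation on the right tends to $\E(\xi_v\mid\eta)=\theta$ as $t\to-\infty$. So $r_t(v)\to0$ by \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HS}]
Take $\tau(v)=v_1+\dots+v_d$. Two independent lines from $0$ start afresh at each common vertex. So $|A_0\cap\tilde A_0|$, whose mean is $\sum_jq_j^2$, is either geometric or almost surely infinite. In the first case Theorem \ref{thm:HS} applies, and the function it provides is equivariant by Lemma \ref{lem:env}.

In the second case, let $i$ and $j$ be finite sums of elements of the support of $\mu$. The event $\{-i\in A_0,\,-j\in\tilde A_0\}$ has positive probability. Conditioning on it and using \eqref{eq:meet}, we get $-i\sim-j$ almost surely. Every element of $\Z^d$ is such a difference $i-j$, so there is a single component.
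\end{proof}

\section{Voter model}\label{sec:voter}

\subsection{Model and main result}
Let $\Gamma$ act transitively on a countably infinite set $S$, preserving a Markov kernel $\mathsf p$. We assume that the undirected graph with an edge $\{x,y\}$ whenever $\mathsf p(x,y)>0$ is connected. In the voter model each site $x$, at rate one, copies the opinion of a site drawn from $\mathsf p(x,\cdot)$.

Start coalescing rate-one $\mathsf p$-walks from all sites, and write $x\sim y$ if the walks from $x$ and $y$ coalesce. Let $X$ be the label field of this partition. The law $\mu_\theta$ of $(\ind\{X_x\le\theta\})_{x\in S}$ is the stationary measure obtained in the limit from i.i.d.\ opinions of density $\theta$ \cite[Chapter V]{Lig}.

\begin{Thm}\label{thm:voter}
The field $X$ is a factor of i.i.d.\ if and only if $\PP(x\not\sim y)>0$ for some $x,y\in S$. The same holds for $\mu_\theta$, for each $\theta\in(0,1)$.
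\end{Thm}

The condition holds for every symmetric transient kernel, because two independent walks from $x$ then spend a finite expected time $\int_0^\infty\mathsf p_{2t}(x,x)\,dt$ together. Thus the theorem covers every transient transitive graph. It also covers every kernel on $\Z^d$, $d\ge1$, whose symmetrization is irreducible and transient.

\subsection{Proof of Theorem \ref{thm:voter}}
If there is a single component, then $X$ and $\mu_\theta$ are not ergodic. So assume that $\varphi(y,z)=\PP(y\not\sim z)$ is not identically zero. Note that $\varphi(y,z)$ is the probability that independent walks from $y$ and $z$ never meet, and that $\varphi$ satisfies the triangle inequality.

\begin{Lem}\label{lem:escape}
The number $\varepsilon=\sum_{y,z}\mathsf p(x,y)\mathsf p(x,z)\varphi(y,z)$, which does not depend on $x$, is positive.
\end{Lem}

\begin{proof}
Suppose that $\varepsilon=0$. It suffices to show that $\varphi(y,y')=0$ whenever $\mathsf p(y,y')>0$, since connectedness then gives $\varphi\equiv0$.

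If the support of $\mathsf p(x,\cdot)$ contains two sites $y\ne z$, then
\[
0=2\varphi(y,z)=\sum_{y'}\mathsf p(y,y')\varphi(y',z)+\sum_{z'}\mathsf p(z,z')\varphi(y,z').
\]
So $\varphi(y,y')\le\varphi(y,z)+\varphi(z,y')=0$ whenever $\mathsf p(y,y')>0$. By transitivity this holds for every $y$.

Otherwise $\mathsf p(y,f(y))=1$ for some map $f$. The walks from $y$ and $f(y)$ are then $f^{N_t}(y)$ and $f^{1+N'_t}(y)$, for independent Poisson processes $N$ and $N'$. They meet because $N-N'$ is recurrent.
\end{proof}

Let $\cG$ consist of independent rate-one Poisson clocks on $\R$, one for each site. Let $V$ be the set of pairs $(x,t)$ such that the clock of $x$ rings at time $t$. Put $\tau(x,t)=t$, and let $p$ send $(x,t)$, with probability $\mathsf p(x,y)$, to the last ring of $y$ strictly before $t$. Given $\cG$, construct the labelled forest of Section \ref{sec:HS}. This forest is the graphical representation of the voter model. Hence the labels of the last rings before time $0$ form a copy of $X$.

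Start two $p$-chains, independent given $\cG$, at the last ring of a fixed site before a fixed rational time. Every element of $V$ is such a ring. After averaging over $\cG$, each chain is a rate-one $\mathsf p$-walk run backwards in time, so \eqref{eq:time} holds for almost every $\cG$.

From a common ring at $x$, the two chains jump to independent sites $y,z$ with law $\mathsf p(x,\cdot)$. They then move as independent walks until they occupy the same site. So they have no further common ring with probability $\varepsilon$. By the strong Markov property and Lemma \ref{lem:escape}, the number of common rings is geometric. Thus \eqref{eq:FI} holds for almost every $\cG$.

By Lemma \ref{lem:env}, the labels are an equivariant function of the clocks, with each ring $v$ marked by $(U_v,\eta_v)$. Given $\cG$ these marks are i.i.d., so the marked clocks are i.i.d.\ over $S$. \qed

\section{Uniform spanning forest}\label{sec:USF}

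\subsection{Model and main result}
Let $\Gamma$ be an infinite finitely generated group with identity $o$, and fix a Cayley graph, of degree $\Delta$. Exhaust it by finite sets, glue the complement of each set into one vertex, and take a uniform spanning tree. The weak limit is the \emph{wired uniform spanning forest} \cite{BLPS}. Let $X$ be the label field of the partition into its trees. On $\Z^d$, $d\ge5$, the corresponding $\pm1$ field was studied by Sun and Wu \cite{SW}.

\begin{Thm}\label{thm:USF}
The following are equivalent.
\begin{itemize}
\item[(a)] For some $c>0$ and all $n$, balls of radius $n$ have at least $cn^5$ vertices.
\item[(b)] The forest together with $X$ is a factor of i.i.d.
\item[(c)] The field $X$ is a factor of i.i.d.
\item[(d)] The forest is disconnected with positive probability.
\end{itemize}
\end{Thm}

Clearly (b) implies (c), and (c) implies (d) by ergodicity. If (a) fails, then the growth is polynomial of degree at most four by Gromov's theorem, and the forest is almost surely connected \cite[Section 9]{BLPS}. So it remains to prove (b) under assumption (a), which is in force from now on. The graph is then transient, and we use the following published facts.
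\medskip

\noindent (F1) Orient the finite trees towards the glued vertex. They converge weakly to an oriented forest, given by a parent map $\pi$. It can be sampled by Wilson's algorithm rooted at infinity: from each vertex in turn, in any fixed order, run a simple random walk until it hits the part already built, or forever, and add its loop erasure \cite[Section 5]{BLPS}. Almost surely every tree has one end \cite[Section 10]{BLPS}, so the forest determines $\pi$. The forest is a factor of i.i.d., by the cycle-popping form of the algorithm; see \cite{BLPS,ARS}.
\medskip

\noindent (F2) Let $A_v$ be the ancestral line of $v$ under $\pi$, and let $D_v=\{w:v\in A_w\}$ be its set of descendants. Then $\PP(|D_o|\ge R)\le CR^{-1/2}$ for $R\ge1$. This is the upper bound in Hutchcroft's theorem on the volume exponent \cite{Hut}.
\medskip

\noindent (F3) The transition probabilities of simple random walk satisfy $\mathsf p_m(o,o)\le Cm^{-5/2}$ \cite[Chapter 6]{LP}. Hence $\beta=\sum_{i,j\ge0}\mathsf p_{i+j}(o,o)$ is finite. By the Cauchy--Schwarz inequality, the expected number $\sum_{i,j}\mathsf p_{i+j}(x,y)$ of intersections of independent walks from $x$ and $y$ is at most $\beta$.
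\medskip

Constants denoted by $c$ and $C$ depend only on the graph. We write $\gamma_j=\pi^j(o)$.

\subsection{Auxiliary estimates}

\begin{Lem}\label{lem:resample}
Given $(\pi(w))_{w\ne v}$, the parent $\pi(v)$ is uniform among the neighbours of $v$ outside $D_v$.
\end{Lem}

\begin{proof}
Let $K$ be finite. The event $\{D_v=K\}$ depends on finitely many parents, not including $\pi(v)$. Intersect it with any other event of this kind. In a large finite wired graph, all neighbours of $v$ outside $K$ are equally likely values of $\pi(v)$ on this intersection, because changing $\pi(v)$ is a bijection between the corresponding sets of trees. Pass to the limit by (F1), and use that $D_v$ is finite.
\end{proof}

Let $(W_m)_{m\in\Z}$ be a two-sided simple random walk with $W_0=o$. Call $m$ a \emph{cut time} if $W_i\ne W_j$ whenever $i\le m\le j$ and $i<j$. Let $\chi$ be the probability that $0$ is a cut time. By (F3), the nonempty set of pairs $i,j\ge0$ with $W_{-i}=W_j$ is finite, so it has a maximal element for the coordinatewise order. By the Markov property, the expected number of maximal elements is $\beta\chi$. Hence $\chi>0$, and by the ergodic theorem cut times have density $\chi$.

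Let $(\zeta_v)_{v\in\Gamma}$ be i.i.d.\ uniform on $(0,1)$ and independent of $\pi$. A \emph{$t$-source} is a vertex within distance one of $\{v:\zeta_v\le t\}$. Let $\Lambda(t)$ be the union of the ancestral lines of all $t$-sources. It is the smallest set that contains the $t$-sources and is closed under $\pi$.

\begin{Lem}\label{lem:Lambda}
There are numbers $\epsilon_N\to0$ such that, for all $t\in(0,1)$ and $N\ge1$,
\begin{align}
\E\sum_{j\ge0}(1-t)^{|D_{\gamma_j}|}&\le Ct^{-1/2},\label{eq:late}\\
\PP(\gamma_N\in\Lambda(t))&\le CN\sqrt t+\epsilon_N.\label{eq:early}
\end{align}
\end{Lem}

\begin{proof}
By (F2), $\E\min(|D_o|,1/t)\le Ct^{-1/2}$. By translation invariance, the left-hand side of \eqref{eq:late} equals
\[
\sum_v\E\big(\ind\{o\in D_v\}(1-t)^{|D_v|}\big)=\E\big(|D_o|(1-t)^{|D_o|}\big)\le\E\min(|D_o|,1/t).
\]
This proves \eqref{eq:late}. Also,
\[
\PP(o\in\Lambda(t))\le\E\min\big(1,(\Delta+1)t|D_o|\big)\le C\sqrt t.
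\]

Given $\zeta$, run Wilson's algorithm first from the $t$-sources in a fixed finite ball, producing a set $\Lambda'\subset\Lambda(t)$, and then from $o$ using $W[0,\infty)$. Let $L=\lceil2N/\chi\rceil$. Suppose that $W[0,L]$ avoids $\Lambda'$ and that $[0,L]$ contains more than $N$ cut times. The positions at cut times survive loop erasure, so $\gamma_N\notin\Lambda'$. The first condition fails with probability at most $(L+1)\PP(o\in\Lambda(t))$. The second fails with a probability $\epsilon_N\to0$. Letting the ball grow gives \eqref{eq:early}.
\end{proof}

The next lemma says that the line of $o$ touches other trees at a positive rate. Let $M_N$ be the number of pairs $(j,w)$ such that $0\le j\le N$, the vertex $w$ is adjacent to $\gamma_j$, and $w\not\sim o$.

\begin{Lem}\label{lem:touch}
There is $c_0>0$ such that every measurable function $Y$ of $\pi$ with values in $[0,1]$ satisfies
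\[
\liminf_{N\to\infty}N^{-1}\E(YM_N)\ge c_0\,\E Y.
\]
\end{Lem}

\begin{proof}
Let $\Es_S(v)$ be the probability that a simple random walk from $v$ avoids the set $S$ at all positive times. Let $\bar\gamma$ be the two-sided path obtained by erasing the loops of $W$ chronologically between consecutive cut times. The sequence
\[
h_m=\Es_{\bar\gamma}(W_m)\,\ind\{W_m\in\bar\gamma,\ W_l\ne W_m\text{ for all }l>m\},\qquad m\in\Z,
\]
is stationary and ergodic. By (F3), an independent walk started on $\bar\gamma$ has a last visit to $\bar\gamma$. So some vertex of $\bar\gamma$ has positive escape probability, and $h_m>0$ at the last time $m$ that $W$ visits it. Hence $c_0=\E h_0>0$.

Since $M_N\le\Delta(N+1)$, by approximation in $L^1$ we may assume that $Y$ depends only on the parents in a finite set $K\ni o$. Run Wilson's algorithm from $o$ using $W[0,\infty)$, and then from the other $x\in K$ using independent walks $W^x$. These walks determine $Y$ and $S=\bigcup_{x\in K}A_x$. Continuing the algorithm from a neighbour of $\gamma_j$ shows that
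\[
\E\big(M_N\mid W,(W^x)\big)\ge\sum_{j\le N}\Es_S(\gamma_j).
\]

Let $m_0$ be the first nonnegative cut time. From $W_{m_0}$ on, the paths $\gamma$ and $\bar\gamma$ coincide. So if $m\ge m_0$ and $h_m>0$, then $m$ is the time of the last visit of $W$ to some $\gamma_j$. These last-visit times increase strictly with $j$. Thus $j\le m$, and different $m$ give different $j$. Moreover $S\subset\bar\gamma\cup S'$, where $S'$ is the union of $W[0,m_0]$ and the full traces of the $W^x$. Therefore
\[
\sum_{j\le N}\Es_S(\gamma_j)\ge\sum_{m=m_0}^Nh_m-\sum_{m=0}^N\big(1-\Es_{S'}(W_m)\big).
\]

We claim that $\E(1-\Es_{S'}(W_m))\to0$. A fresh walk from $W_m$ hits the trace of $W^x$ with probability at most $\sum_{i,j}\mathsf p_{m+i+j}(o,x)$, which tends to $0$ by (F3). For $l\le m$, it hits $W[0,m_0]$ with probability at most
\[
\PP(m_0>l)+\PP\big(W[m,\infty)\cap W[0,l]\ne\emptyset\big).
\]
This tends to $0$ when $m\to\infty$ and then $l\to\infty$, which proves the claim. Since $N^{-1}\sum_{m=m_0}^Nh_m\to c_0$ in $L^1$, the lemma follows.
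\end{proof}

\subsection{Representation via switches}
Fix thresholds
\[
1=t_0>s_1>t_1>s_2>t_2>\cdots,\qquad t_k\to0,
\]
to be chosen later. Say that $v$ has \emph{rank} $k$ if $t_k<\zeta_v\le s_k$. Independently of everything else, give each $v$ a uniformly chosen set $O_v$ of two of its neighbours, its \emph{options}. A vertex $v$ of rank $k$ is a \emph{switch} if
\begin{itemize}
\item[(S1)] $\pi(v)\in O_v$;
\item[(S2)] $v\notin\Lambda(t_k)$;
\item[(S3)] for both $w\in O_v$, the set $A_w\setminus\Lambda(t_k)$ contains no vertex of rank $k$.
\end{itemize}

A switch $v$ of rank $k$ lies in the \emph{layer} $\Lambda(s_k)\setminus\Lambda(t_k)$, and the layers are disjoint. Its options lie outside $D_v$, by (S2) and (S3). Their lines are contained in $\Lambda(s_k)$, so by (S3),
\begin{equation}\label{eq:ranks}
\text{every switch on the line of an option of $v$ has rank greater than $k$.}
\end{equation}

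Let $\Sigma$ be the set of switches. Let $\cG$ consist of $\zeta$, $O$, the sets $\Lambda(s_k)$ and $\Lambda(t_k)$ for all $k$, the set $\Sigma$, and the restriction of $\pi$ to $\Gamma\setminus\Sigma$.

\begin{Prop}\label{prop:switch}
Given $\cG$, the parents $\pi(v)$, $v\in\Sigma$, are independent, and $\pi(v)$ is uniform on $O_v$.
\end{Prop}

\begin{proof}
Let $v$ be a switch of rank $k$, and change its parent to the other option. We claim that $\cG$ does not change.

If $t\ge s_k$, then both options are $t$-sources. A set containing the $t$-sources is then closed under the old parent map if and only if it is closed under the new one, so $\Lambda(t)$ is unchanged. If $t\le t_k$, then the lines of the $t$-sources avoid $v$ by (S2), so again $\Lambda(t)$ is unchanged. These two cases cover all the thresholds.

Now let $u$ be any vertex of rank $i$, possibly $v$ itself. Conditions (S1) and (S2) for $u$ are unaffected. To test (S3), we follow the line of each option of $u$ until it reaches $\Lambda(t_i)$ or a vertex of rank $i$. This reads parents only at vertices of the $i$th layer that do not have rank $i$. The vertex $v$ is not among them, since it has rank $k$ and lies in the $k$th layer. So $\Sigma$ is unchanged, and the claim follows.

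Condition on $\zeta$, $O$ and $(\pi(w))_{w\ne v}$. By the claim, $v$ is a switch for both values of $\pi(v)$ in $O_v$ or for neither. In the first case both values give the same $\cG$, and they are equally likely by Lemma \ref{lem:resample}. Thus, on $\{v\in\Sigma\}$, the parent $\pi(v)$ is uniform on $O_v$ given $\cG$ and all other parents. This implies the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm:USF}}
Let $\omega_v$ be a uniform element of $O_v$, chosen independently for each $v$. Define $\pi'(v)=\omega_v$ on $\Sigma$ and $\pi'=\pi$ elsewhere. By Proposition \ref{prop:switch}, $\pi'$ is a conditionally independent copy of $\pi$ given $\cG$. We denote its lines by $A'_v$. The relation $\sim$ always refers to $\pi$.

\begin{Prop}\label{prop:FI}
The thresholds can be chosen so that $|A_o\cap A'_o|<\infty$ almost surely.
\end{Prop}

\begin{proof}
The line $A_o$ is infinite and independent of $\zeta$, so it enters every $\Lambda(t_k)$. The same holds for $A'_o$, since $(\cG,\pi')$ has the law of $(\cG,\pi)$. Let $Z_k$ and $Z'_k$ be the two entry vertices, and put
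\[
I_k=\{A_o\cap A'_o\cap\Lambda(t_k)\ne\emptyset\},\qquad E_k=\{Z_k\sim Z'_k\}.
\]
The switches outside $\Lambda(t_k)$ are exactly those of rank at most $k$. So $Z_k$, $Z'_k$ and $E_k$, as functions of $(\pi,\zeta,O,\omega)$, do not involve the thresholds below $t_k$.

Let $\cH_k$ be generated by $\cG$ and by the values of $\pi$ and $\pi'$ at the switches of rank at most $k$. It determines both lines up to $Z_k$ and $Z'_k$. Given $\cH_k$, the remaining choices are independent, so the argument for \eqref{eq:meet} gives
\begin{equation}\label{eq:IE}
\PP(I_k\mid\cH_k)=\PP(E_k\mid\cH_k).
\end{equation}
Let $\rho_k=\PP(I_k)=\PP(E_k)$. The events $I_k$ decrease, and all of them occur if $A_o\cap A'_o$ is infinite. It therefore suffices, given the thresholds down to $t_{k-1}$, to choose $s_k$ and $t_k$ so that
\begin{equation}\label{eq:rho}
\rho_{k-1}-\rho_k\ge c\rho_{k-1}^3,
\end{equation}
since this forces $\rho_k\to0$. The later thresholds do not affect \eqref{eq:rho} and may be arbitrary while we prove it. We may assume that $\rho_{k-1}>0$. For some $\delta\in(0,1)$ and large $n$, take
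\[
s_k=\delta/n,\qquad t_k=n^{-2},\qquad N=\lfloor\delta n\rfloor.
\]
All limits below are taken as $n\to\infty$.
\medskip

\noindent\emph{Step 1: separating the lines.}
Let $J$ be the event that the two lines enter $\Lambda(s_k)$ at the same vertex. On $E_{k-1}$, the $\pi$-lines of $Z_{k-1}$ and $Z'_{k-1}$ merge at a vertex $z$ that does not depend on $n$. There are no switches in $\Lambda(t_{k-1})\setminus\Lambda(s_k)$, so $J$ occurs unless $z\in\Lambda(s_k)$. Since $D_z$ is finite, almost surely $z\notin\Lambda(s_k)$ for large $n$. Hence $\PP(E_{k-1}\setminus J)\to0$.

Let $B$ be the event that $A_o$ contains a switch $v$ of rank $k$ whose options lie in different trees of $\pi$. By \eqref{eq:ranks}, $A_o$ contains at most one switch of rank $k$. On $J\cap B$ both lines reach $v$. If also $\omega_v\ne\pi(v)$, then they follow the $\pi$-lines of the two options until they enter $\Lambda(t_k)$, and so $E_k$ fails.

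The event $J\cap B$ and the vertex $v$ are determined by $(\pi,\zeta,O)$ and by $\omega$ at switches of rank less than $k$. Thus $\PP(J\setminus E_k)\ge\frac12\PP(J\cap B)$. Since $J\in\cH_k$ and $J\subset I_{k-1}$, identity \eqref{eq:IE} gives
\begin{equation}\label{eq:step1}
\rho_{k-1}-\rho_k\ge\PP(J\setminus I_k)=\PP(J\setminus E_k)\ge\tfrac12\PP(E_{k-1}\cap B)-o(1).
\end{equation}

\noindent\emph{Step 2: counting candidates.}
Call $v$ a \emph{candidate} if $v\in\{\gamma_0,\dots,\gamma_N\}$, it has rank $k$, it satisfies (S1), and its options lie in different trees. Let $Q$ be the number of candidates. Then
\[
\E(Q\mid\pi)=\lambda M_N,\qquad\lambda=(s_k-t_k)\Big/\binom\Delta2.
\]
Also $\E Q^2\le C$, since $Q$ is dominated by a binomial variable with parameters $N+1$ and $s_k$.

Let $E$ be an event depending on $\pi$ and on $(\zeta_v,O_v,\omega_v)_{v\in K}$, for a finite set $K$. Given $\pi$, it is independent of the candidacy of any $v\notin K$. So
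\[
\E(Q\ind_E)\ge\lambda\,\E\big(\PP(E\mid\pi)M_N\big)-|K|s_k.
\]
By Lemma \ref{lem:touch}, the lower limit of the right-hand side is at least $c_1\delta^2\PP(E)$, where $c_1=c_0/\binom\Delta2$. The event $E_{k-1}$ does not depend on $n$, and its indicator can be approximated in $L^2$ by indicators of such events $E$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step2}
\E(Q\ind_{E_{k-1}})\ge c_1\delta^2\rho_{k-1}-o(1).
\end{equation}

\noindent\emph{Step 3: most candidates are switches.}
Let $Q_1$ count the candidates that violate (S2). Given $\pi$, conditioning $\gamma_j$ to have rank $k$ can only lower the probability that $\gamma_j\in\Lambda(t_k)$. Since $\Lambda(t_k)$ is closed under $\pi$, estimate \eqref{eq:early} gives
\[
\E Q_1\le(N+1)s_k\,\PP(\gamma_N\in\Lambda(t_k))\le C\delta^3+o(1).
\]

Let $Q_2$ count the candidates that satisfy (S2) but violate (S3). If $v$ is a candidate outside $\Lambda(t_k)$, then both of its options lie outside $D_v$. Changing its parent to the other option preserves $\Lambda(t_k)$, the lines of both options, and the path from $o$ to $v$. By Lemma \ref{lem:resample}, each option is therefore equally likely to be the parent. At the cost of a factor two, we may count only the candidates for which (S3) fails with $w=\pi(v)$.

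For such a candidate $v=\gamma_i$, there is $j>i$ such that $\gamma_i$ and $\gamma_j$ both have rank $k$, and $\zeta>t_k$ on $D_{\gamma_j}$. By \eqref{eq:late},
\[
\E Q_2\le2(N+1)s_k^2\,\E\sum_{j\ge0}(1-t_k)^{|D_{\gamma_j}|-2}\le C\delta^3+o(1).
\]

Every remaining candidate is a switch of rank $k$ on $A_o$, so $Q-Q_1-Q_2\le\ind_B$. Together with \eqref{eq:step2}, this gives
\[
\PP(E_{k-1}\cap B)\ge c_1\delta^2\rho_{k-1}-C_1\delta^3-o(1),
\]
where $C_1\ge c_1$ depends only on the graph. Take $\delta=c_1\rho_{k-1}/(2C_1)$. Then \eqref{eq:step1} yields \eqref{eq:rho} for all large $n$. We also take $n$ large enough that $t_k<s_k<t_{k-1}/2$, so that the thresholds decrease to zero.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
Choose the thresholds as in Proposition \ref{prop:FI}. By Proposition \ref{prop:switch}, given $\cG$ the parents are independent. Their kernel $p(v,\cdot)$ is uniform on $O_v$ for $v\in\Sigma$, and is the point mass at $\pi(v)$ otherwise. By Proposition \ref{prop:FI} and translation invariance, this kernel satisfies \eqref{eq:FI} for almost every $\cG$.

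In particular every line $A_v$ contains a switch, since otherwise $A'_v=A_v$. If the first one is $\pi^\ell(v)$, $\ell\ge0$, and it has rank $k$, set
\[
\tau(v)=-k+\frac\ell{\ell+1}.
\]
This function is determined by $\cG$, and it satisfies \eqref{eq:time} by \eqref{eq:ranks}.

Sample the labels $X$ independently of $(\zeta,O)$ given $\pi$. By Theorem \ref{thm:HS} and Lemma \ref{lem:env}, we have $(\pi,X)=\Phi(\cG,U,\eta)$, where $\Phi$ is equivariant and $(U,\eta)$ is i.i.d.\ and independent of $\cG$. Now $\cG$ is an equivariant function of $(\pi,\zeta,O)$, so it is a factor of i.i.d.\ by (F1). Generate a copy of $\cG$ from one i.i.d.\ field, take $(U,\eta)$ from an independent one, and apply $\Phi$. The output has the law of $(\pi,X)$.
\end{proof}

\appendix
\section{Conditioning and equivariance}

We record the form of Theorem \ref{thm:HS} used in the applications. Let $\cG$ be a random element of a standard Borel space, possibly constant. Suppose that it measurably determines an enumerated set $V$, a kernel $p$ and a function $\tau$, which almost surely satisfy \eqref{eq:time} and \eqref{eq:FI}. Construct $(\pi,X,U,\eta)$ conditionally on $\cG$ as in Section \ref{sec:HS}.

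\begin{Lem}\label{lem:env}
There is a measurable $\Phi$ such that $(\pi,X)=\Phi(\cG,U,\eta)$ almost surely. If a group $\Gamma$ preserves the law of $\cG$, and $(V,p)$ depends equivariantly on $\cG$, then $\Phi$ commutes almost surely with each $g\in\Gamma$.
\end{Lem}

\begin{proof}
Apply Theorem \ref{thm:HS} for almost every value of $\cG$. It shows that a regular conditional distribution of $(\pi,X)$ given $(\cG,U,\eta)$ is almost surely a point mass. Let $\Phi$ be its location.

The construction of $(\pi,X,U,\eta)$ uses only $(V,p)$, and neither $\tau$ nor the enumeration. Hence the joint law of $(\cG,\pi,X,U,\eta)$ is $\Gamma$-invariant. The identity $(\pi,X)=\Phi(\cG,U,\eta)$ therefore also holds almost surely after $g$ is applied to all five variables, which is the asserted equivariance.
\end{proof}

\end{document}
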